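# The exact scope of the noncommutative Nullstellensatz for labelled Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koç and Özaydın proved that a quotient of a Leavitt path algebra over an algebraically closed field is again a Leavitt path algebra exactly when its radical vanishes. We determine precisely which labelled Leavitt path algebras over countable alphabets have the corresponding property. The answer is a finiteness condition on periodic orbits. When it fails, some semiprimitive quotient is not Morita equivalent to any Steinberg algebra. Over arbitrary fields and alphabets, we classify the kernels of all diagonal-preserving surjections between labelled Leavitt path algebras. We also prove Hilbert's formula $I(V(J))=\sqrt J$ for every ample groupoid with polycyclic-by-finite isotropy.

## 1. Introduction

### Previous results

A quotient of a Leavitt path algebra by a graded ideal is a Leavitt path algebra [T]. For arbitrary ideals, Koç and Özaydın [KÖ] proved the following.

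* $L_K(\Gamma)/J$ is a Leavitt path algebra if and only if every canonical polynomial generator of $J$ is a product of distinct linear factors.
* If $K$ is algebraically closed, the nilradical and the Jacobson radical of $L_K(\Gamma)/J$ agree. They vanish exactly when the quotient is a Leavitt path algebra.

Labelled Leavitt path algebras [BCGW] form a much larger class. It includes ultragraph algebras and the algebraic crossed products of Cantor homeomorphisms. These algebras are semiprimitive by Gonçalves, Nam and Nam [GNN]. Quotients by graded ideals are described for ultragraphs in [IPL], and gauge-invariant quotients of the $C^*$-algebras in [CK].

For general ample groupoids, ideals are determined by their restrictions to isotropy groups [DE, De, S2, RH]. Nguyen [Ng] describes the prime spectra of Kumjian–Pask algebras of finite strongly aperiodic higher-rank graphs and their split pullbacks. I know of no earlier extension of the Koç–Özaydın criterion for non-graded ideals beyond graphs.

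### Setting

A **system** $(X,\sigma)$ consists of:

* a Hausdorff space $X$ with a basis of compact open sets;
* a disjoint union $D=\bigsqcup_\alpha D_\alpha$ of compact open subsets of $X$, indexed by *letters* $\alpha$;
* a map $\sigma:D\to X$ taking each $D_\alpha$ homeomorphically onto an open set.

Its Deaconu–Renault groupoid is
$$G=\{(y,m-n,x):\ m,n\ge0,\ \sigma^mx=\sigma^ny\},$$
where $(y,k,x)$ is an arrow from $x$ to $y$. Basic open sets are obtained by fixing $m,n$ and restricting $x,y$ to open sets. For a field $K$, let $A(X,\sigma)$ be the convolution algebra of compactly supported, locally constant functions $G\to K$. Its *diagonal* $C_c(X)$ consists of the functions supported on the units. The algebras $A(X,\sigma)$ are exactly the labelled Leavitt path algebras (see §3).

*Orbit* means groupoid orbit, and an *invariant* set is a union of orbits. A *cycle* is the set $\{x,\sigma x,\dots\}$ of iterates of a periodic point. The isotropy group $G_x$ is trivial unless the iterates of $x$ reach a cycle. If that cycle has length $n$, then $G_x$ is infinite cyclic, generated by $u_x=(x,n,x)$.

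For an ideal $J$, the restrictions of elements of $J$ to $G_x$ form an ideal $J_x\subseteq KG_x$. Put
$$X_J=\{x:J_x\ne KG_x\},\qquad P_J=\{x\in X_J: x\text{ is periodic and }J_x\ne0\}.$$
When $0\ne J_x\ne KG_x$, write $J_x=(f_x(u_x))$ with $f_x\in K[t]$ monic and $f_x(0)\ne0$. For graphs, these are the canonical polynomials of [KÖ], up to reversal of the coefficients. We use three conditions on $J$.

* **(dlf)** Each $f_x$, $x\in P_J$, is a product of distinct linear factors over $K$.
* **(per)** The least period is a locally constant function on $P_J$.
* **(cut)** Some subset of $P_J$ is closed in $D$ and meets every cycle in $P_J$.

We also use one condition on the system.

* **(fin)** For every closed invariant set $F$, each compact subset of $D$ contains only finitely many cycles that are relatively open subsets of $F$.

The *itinerary* of $x$ is the sequence of letters of $x,\sigma x,\dots$. Call a system **Markov** if each $D_\beta$ is contained in or disjoint from each $\sigma(D_\alpha)$, and no two points have the same infinite itinerary. The boundary path systems of arbitrary graphs and ultragraphs [CGW] are Markov.

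### New results

Isomorphisms and Morita equivalences are $K$-linear throughout.

**Theorem A.** *Let $K$ be any field, $(X,\sigma)$ any system, and $J$ an ideal of $A=A(X,\sigma)$.*

1. *If $A/J$ is Morita equivalent to a labelled Leavitt path algebra, then (dlf) holds.*
2. *There are a system $(Y,\tau)$ and a surjective homomorphism $A\to A(Y,\tau)$ with kernel $J$ mapping $C_c(X)$ into $C_c(Y)$ if and only if (dlf), (per) and (cut) hold.*
3. *Suppose the system is Markov, or has countably many letters and satisfies (fin). Then (per) and (cut) always hold. Hence $A/J$ is isomorphic to a labelled Leavitt path algebra if and only if it is Morita equivalent to one, if and only if (dlf) holds.*

For a graph, the system $(Y,\tau)$ we construct comes from a graph. Thus Theorem A contains the criterion of [KÖ], with a weaker hypothesis in the necessity direction.

**Theorem B.** *Let $K$ be algebraically closed, and let $(X,\sigma)$ have countably many letters. The following are equivalent.*

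1. *The system satisfies (fin).*
2. *A quotient of $A(X,\sigma)$ is isomorphic to a labelled Leavitt path algebra if and only if its Jacobson radical is zero.*
3. *Every semiprimitive quotient of $A(X,\sigma)$ is Morita equivalent to the Steinberg algebra of some ample groupoid.*

*If (fin) fails, some semiprimitive quotient is not Morita equivalent to any algebra with local units that is defined over a finitely generated subfield of $K$.*

The statement about radicals extends much further. Let $G$ be any ample groupoid, not necessarily Hausdorff or second countable, and let $A_R(G)$ be its Steinberg algebra over a commutative unital ring $R$. For an ideal $J$, let $\sqrt J$ be the intersection of the primes containing $J$. Let $V(J)$ consist of the modules that are induced from simple isotropy modules and annihilated by $J$. Let $I(V(J))$ be the intersection of their annihilators. A ring is *Jacobson* if every prime ideal is an intersection of primitive ideals.

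**Theorem C.** *If every $RG_x$ is left Noetherian and Jacobson, then $I(V(J))=\sqrt J$ for every ideal $J$ of $A_R(G)$. In particular, the prime, nil and Jacobson radicals agree in every quotient.*

The group ring of a polycyclic-by-finite group over a commutative Noetherian Jacobson ring is Noetherian and Jacobson [GM]. So Theorem C applies, over any field or over $\mathbb Z$, to all labelled Leavitt path algebras and to Kumjian–Pask algebras of every rank. Their isotropy groups are subgroups of $\mathbb Z^k$.

## 2. Localization and the proof of Theorem C

In this section $G$ is any ample groupoid with unit space $X$, and $A=A_R(G)$. Thus $A$ is spanned by the indicators $1_T$ of compact open bisections, with $1_T1_{T'}=1_{TT'}$. For $a\in A$ and an ideal $J$, put
$$a_{yx}=\sum_{g:x\to y}a(g)g,\qquad J_{yx}=\{a_{yx}:a\in J\},\qquad J_x=J_{xx}.$$
For fixed $x$, only finitely many $a_{yx}$ are nonzero, and
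$$(ab)_{zx}=\sum_y a_{zy}b_{yx}.\tag{1}$$
The next lemma is a local form of the results of [DE, De, S2, RH].

**Lemma 2.1.**

* (a) *For $g:y\to y'$ and $h:x'\to x$, we have $gJ_{yx}h=J_{y'x'}$. Moreover $(IJ)_x\subseteq I_xJ_x$ for all ideals $I,J$.*
* (b) *Fix $x$. If $a_{yx}\in J_{yx}$ for all $y$, then $a1_W\in J$ for some compact open $W\ni x$.*
* (c) *We have $a\in J$ if and only if $a_{yx}\in J_{yx}$ for all $x,y$.*

*Proof.* (a) For the first assertion, multiply by indicators of bisections through $g$ and $h$. The second follows from (1), since $a_{xy}b_{yx}=(a_{xy}g)(g^{-1}b_{yx})$ for $g:x\to y$.

(b) For each of the finitely many $y$ with $a_{yx}\ne0$, choose $b^y\in J$ with $b^y_{yx}=a_{yx}$. After multiplying on the left by the indicator of a small neighbourhood of $y$, we may assume $b^y_{zx}=0$ for $z\ne y$. Then $c=a-\sum_yb^y$ vanishes on $s^{-1}(x)$.

Write $c$ as a combination of indicators $1_T$. Over a small compact open $W\ni x$, the bisections missing $s^{-1}(x)$ become empty, and those through the same arrow of $s^{-1}(x)$ coincide. Hence $c1_W=0$, and $a1_W\in J$.

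(c) Apply (b) and compactness to a compact open $W_0$ with $a=a1_{W_0}$. ∎

**Proof of Theorem C.** For an $RG_x$-module $M$,
$$\operatorname{Ind}_xM=R[s^{-1}(x)]\otimes_{RG_x}M=\bigoplus_y g_y\otimes M,$$
where one arrow $g_y:x\to y$ is chosen for each $y$ in the orbit of $x$. This module is simple when $M$ is [S1, Proposition 7.19]. An element $a$ acts through the blocks $g_z^{-1}a_{zy}g_y$. Hence an ideal $I$ annihilates $\operatorname{Ind}_xM$ exactly when $I_xM=0$.

Put $N=I(V(J))$, and let $\mathfrak r_x/J_x$ be the Jacobson radical of $RG_x/J_x$. We obtain
$$N_x\subseteq\mathfrak r_x.\tag{2}$$
By hypothesis $\mathfrak r_x/J_x$ is nilpotent. So for each $x$ there is $n_x$ with $(N^{n_x})_x\subseteq J_x$.

Clearly $\sqrt J\subseteq N$. Suppose $Q\supseteq J$ is prime and $a_0\in N\setminus Q$. Recursively choose $a_{i+1}\in a_iAa_i\setminus Q$, so that $a_i\in N^{2^i}$. The sets
$$Z_i=\{x: a_i1_W\notin J\text{ for every compact open }W\ni x\}$$
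are compact and decreasing. They are nonempty because $a_i\notin J$. Take $x\in\bigcap_iZ_i$. For $2^i\ge n_x$, Lemma 2.1(a),(b) gives $x\notin Z_i$, a contradiction.

Thus $N=\sqrt J$. The Jacobson radical of $A/J$ lies between $\sqrt J/J$ and $N/J$, so the radicals agree. ∎

Formula (2) and Lemma 2.1 also give the following.

**Corollary 2.2.** *If every $RG_x/J_x$ has zero Jacobson radical, so does $A/J$.*

In particular every $A(X,\sigma)$ is semiprimitive, as proved in [GNN].

## 3. Preliminaries on systems

Let $A=A(X,\sigma)$. Write $\epsilon_x^m=(\sigma^mx,m,x)$ and $\epsilon_x=\epsilon^1_x$. Let $t_\alpha$ and $t_\alpha^*$ be the indicators of the bisection $\{\epsilon_x:x\in D_\alpha\}$ and of its inverse. Together with $C_c(X)$, they generate $A$.

**Labelled spaces.** The algebra of a normal labelled space is $A(X,\sigma)$, where $X$ is the tight spectrum, $\sigma$ is the shift, and the letters are the labels. See [BCGW, Theorem 6.1], [CW, Theorem 5.5] and [BCM].

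Conversely, given a system, take the graph with vertex set $X$ and one edge $x\to\sigma x$ labelled $\alpha$ for each $x\in D_\alpha$. (We allow empty edge sets.) With the family of compact open sets, this is a normal labelled space whose regular sets are those contained in $D$. The assignment $p_V\mapsto1_V$, $s_\alpha\mapsto t_\alpha^*$, $s_\alpha^*\mapsto t_\alpha$ respects the defining relations and gives a surjection onto $A$. It is injective by the graded uniqueness theorem [BCGW], which says that a graded homomorphism killing no nonzero $p_V$ is injective.

We use four elementary facts.

**(F1) Extension.** Let $H$ be a topological groupoid with unit space $X$. A continuous map $\phi:D\to H$ with $\phi(x):x\to\sigma x$ extends uniquely to a continuous homomorphism $G\to H$ that fixes the units and sends $\epsilon_x$ to $\phi(x)$. Indeed, put $\phi_m(x)=\phi(\sigma^{m-1}x)\cdots\phi(x)$ and send $(y,m-n,x)$ to $\phi_n(y)^{-1}\phi_m(x)$. The same formula extends a locally constant map $D\to K^\times$ to a locally constant homomorphism $G\to K^\times$.

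**(F2) Restriction.** A closed invariant set $F$ carries a system, and restriction $A\to A(F,\sigma)$ is a surjective homomorphism. By Lemma 2.1, $X_J$ is closed and invariant, and $J$ contains the kernel of restriction to $X_J$. *In proving Theorem A we may therefore assume $X=X_J$.* Both (fin) and the Markov property pass to closed invariant sets.

**(F3) Density.** For an orbit $O$, the algebra acts on the vector space $KO$ by $a\cdot x=\sum_{s(g)=x}a(g)r(g)$. Small bisections realize matrix units on any finite subset of $O$. So every linear map from a finite-dimensional subspace of $KO$ to $KO$ is realized by an element of $A$.

**(F4) Corners.** If algebras $B,B'$ with local units are Morita equivalent and $e\in B$ is idempotent, then $eBe\cong pM_n(B')p$ for some $n$ and some idempotent $p$. This holds because $eB$ is finitely generated projective. Also, $M_n(A(Y,\tau))$ is the algebra of the system on $Y\times\{1,\dots,n\}$ given by $(y,1)\mapsto(\tau y,1)$ and $(y,i)\mapsto(y,1)$ for $i>1$.

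**Lemma 3.1.** *Assume $X=X_J$. Every $x\in P_J$ has a compact open neighbourhood $W\subseteq P_J$ on which a positive power of $\sigma$ is the identity. If (per) holds, we can also arrange that $f_y$ divides $f_x$ for all $y\in W$.*

*Proof.* Let $x$ have period $n$, and write $f_x=\sum_{i=0}^dc_it^i$. For small compact open $W\ni x$, the sets $T_i=\{\epsilon^{in}_y:y\in W\}$ are compact open bisections. By Lemma 2.1(b), after shrinking $W$ we have $a=\sum c_i1_{T_i}\in J$. For $y\in W$,
$$a_{yy}=\sum_{i:\ \sigma^{in}y=y}c_i\,(y,in,y)\in J_y.$$
This element is nonzero because $c_0\ne0$. Since $J_y$ is proper, some $i>0$ occurs. Thus $y\in P_J$ and $\sigma^{n\cdot d!}y=y$. If $y$ has period $n$, then $a_{yy}=f_x(u_y)$. ∎

**Lemma 3.2.** *An ideal $I=I^2$ of $A$ is the kernel of restriction to $X_I$.*

*Proof.* By Lemma 2.1(a), $I_x$ is an idempotent ideal of $K$ or $K[t^{\pm1}]$. So it is zero or the whole ring. Apply Lemma 2.1(c). ∎

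## 4. Proof of Theorem A

Assume $X=X_J$ and put $P=P_J$. By Lemma 3.1, both $P$ and the invariant set
$$U=\{x:J_x\ne0\}=\bigcup_{m\ge0}\sigma^{-m}P$$
are open. The polynomial $f_x$ is constant on each orbit in $U$. If (per) holds, the length $n(x)$ of the cycle reached by $x$ is locally constant on $U$, and $x\mapsto u_x$ is continuous there.

### 4.1. Part 1

As in [KÖ], we detect (dlf) in a finite-dimensional corner.

Fix $x\in P$. Choose a compact open $W\subseteq P$ meeting the cycle of $x$ exactly in $x$. Since $W$ consists of periodic points, it meets the whole orbit of $x$ only in $x$. By (1), the map $a\mapsto a_{xx}$ therefore induces a surjective homomorphism
$$E:=1_W(A/J)1_W\longrightarrow K[t]/(f_x).$$
By Lemma 2.1(b), its kernel $I$ is generated by the idempotents $1_{W\setminus W'}$, where $x\in W'\subseteq W$.

By hypothesis and (F4), $E\cong pA'p$ for the algebra $A'$ of some system. The ideal $I'=A'IA'$ is idempotent, and $pI'p=I$. By Lemma 3.2, $A''=A'/I'$ is again the algebra of a system. It has $K[t]/(f_x)$ as a corner. This corner is semiprimitive, hence a product of fields. Each factor has the form $L=eA''e$ for an idempotent $e$.

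By Lemma 3.2, the ideal generated by $e$ contains the indicator of a nonempty compact open set. So $eKO\ne0$ for some orbit $O$. By (F3), $L$ acts densely on the $K$-space $eKO$. Since $L$ is commutative, this space has dimension one, and so $L=K$. Thus $K[t]/(f_x)\cong K^d$, which is (dlf). ∎

### 4.2. Part 2: construction

Assume (dlf), (per) and (cut). We cut each cycle in $P$ and make one copy of its orbit for each root of its polynomial. This is the operation of [KÖ], now performed continuously on families of cycles.

**The cut.** Let $S_0$ be a set given by (cut). By (per), each point of $P$ has a neighbourhood meeting every cycle at most once. Cover each compact set $S_0\cap D_\alpha$ by finitely many disjoint compact open subsets of $P\cap D_\alpha$ with this property. Totally order all the resulting sets $W_j$. Together with $D\setminus\bigcup_jW_j$, they partition $D$ into open sets.

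From each cycle in $P$, select the point lying in the $W_j$ of least index. Let $S$ be the set of selected points. Whether $x\in W_j$ is selected depends only on which parts contain $\sigma x,\dots,\sigma^{n(x)-1}x$, and this is locally constant. Hence each $S\cap D_\alpha$ is compact open, and $S$ meets every cycle in $P$ exactly once.

**The space.** Give $K^\times$ the discrete topology, and put
$$\widetilde U=\{(x,\lambda)\in U\times K^\times:f_x(\lambda)=0\}.$$
By Lemma 3.1, $f_y$ divides $f_x$ for all $y$ near $x\in U$. So $\widetilde U$ is closed in $U\times K^\times$, and its part over any compact subset of $U$ is compact.

Let $Y=(X\setminus U)\sqcup\widetilde U$, with the obvious surjection $\pi:Y\to X$. Take as a basis the open subsets of $\widetilde U$ and the sets $\pi^{-1}V$ with $V\subseteq X$ open. This topology is Hausdorff.

If $V$ is compact open, then $\pi^{-1}V$ is compact. Indeed, in a cover by basic open sets, finitely many sets $\pi^{-1}V_i$ cover $V\setminus U$. What remains is the preimage of the compact set $V\setminus\bigcup_iV_i\subseteq U$. Thus $\pi$ is proper, and $Y$ has a basis of compact open sets.

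**The groupoids.** An arrow $g:x\to x'$ acts on $\pi^{-1}(x)$ by $x\mapsto x'$ or by $(x,\lambda)\mapsto(x',\lambda)$. The action groupoid
$$\widetilde G=\{(g,y):s(g)=\pi y\}$$
is the groupoid of the system $(Y,\tilde\sigma)$, where $\tilde\sigma y=\epsilon_{\pi y}\cdot y$ on $\bigsqcup_\alpha\pi^{-1}D_\alpha$.

Let $\tau$ be the restriction of $\tilde\sigma$ to $\bigsqcup_\alpha\pi^{-1}(D_\alpha\setminus S)$, and let $H\subseteq\widetilde G$ be the groupoid of $(Y,\tau)$. The two groupoids agree over $X\setminus U$. Every point of $\widetilde U$ eventually leaves the domain of $\tau$, so it has trivial isotropy in $H$.

By (F1), there are continuous homomorphisms $q:\widetilde G\to H$ and $w:\widetilde G\to K^\times$ with
$$\big(q(\epsilon_y),\,w(\epsilon_y)\big)=\begin{cases}(\epsilon_y,\ 1)&\text{if }\pi y\notin S,\\[2pt] \big((\epsilon_{\tilde\sigma y}^{\,n(x)-1})^{-1},\ \lambda\big)&\text{if }y=(x,\lambda),\ x\in S.\end{cases}$$
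On $H$, the map $q$ is the identity and $w=1$. For $y=(x,\lambda)\in\widetilde U$,
$$q(u_x,y)=y,\qquad w(u_x,y)=\lambda.\tag{3}$$
For periodic $x$ this holds because its cycle meets $S$ once. The general case follows by conjugation.

**The homomorphism.** Define
$$\Phi(a)(h)=\sum_{q(g,y)=h}w(g,y)\,a(g)\qquad(h\in H).\tag{4}$$
A compact open bisection $T\subseteq G$ lifts to a compact open bisection $\widetilde T\subseteq\widetilde G$, because $\pi$ is proper. The map $q$ preserves sources and ranges, so it is a local homeomorphism and is injective on $\widetilde T$. Hence $\Phi(1_T)$ is locally constant and supported on the compact open bisection $q(\widetilde T)$. Since $q$ and $w$ are homomorphisms, $\Phi(1_T)\Phi(1_{T'})=\Phi(1_{TT'})$. Thus $\Phi:A\to A(Y,\tau)$ is a homomorphism, and $\Phi(1_V)=1_{\pi^{-1}V}$ for compact open $V\subseteq X$.

*Kernel.* Over $X\setminus U$, the entries of $\Phi(a)$ are those of $a$. For $x\in U$ and $g:x\to x'$, write $a_{x'x}=g\,p(u_x)$ with $p\in K[t^{\pm1}]$. By (3), for $y=(x,\lambda)$,
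$$\Phi(a)_{gy,\,y}=p(\lambda)\,w(g,y)\,q(g,y).$$
By (dlf), this vanishes for all roots $\lambda$ of $f_x$ exactly when $f_x$ divides $p$. Lemma 2.1(c) now gives $\ker\Phi=J$.

*Image.* For compact open $W\subseteq U$, the indicator of $\{u_x:x\in W\}$ maps to the diagonal function $(x,\lambda)\mapsto\lambda$ on $\pi^{-1}W$. So $\Phi(A)\cap C_c(Y)$ separates the points of $Y$ and contains every $1_{\pi^{-1}V}$. By polynomial interpolation and compactness, it equals $C_c(Y)$. The remaining generators of $A(Y,\tau)$ are $\Phi(t_\alpha1_{D_\alpha\setminus S})$ and $\Phi(1_{D_\alpha\setminus S}t_\alpha^*)$. Hence $\Phi$ is onto. ∎

*Remark.* For a graph, $X_J$ is the boundary path space of the quotient graph of [T], and $P_J$ comes from cycles $c$ without exits in that graph. Then $Y$ is the boundary path space of the graph obtained by deleting one edge of each such $c$ and splitting its source into $\deg f_c$ sinks. This is the graph constructed in [KÖ].

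### 4.3. Part 2: necessity

Let $\Phi:A\to A(Y,\tau)$ be a surjection with kernel $J$ such that $\Phi(C_c(X))\subseteq C_c(Y)$. Let $H$ be the groupoid of $(Y,\tau)$. Part 1 gives (dlf).

The elements $\Phi(1_V)$ are local units. So Stone duality gives a continuous proper map $\pi:Y\to X$ with $\Phi(1_V)=1_{\pi^{-1}V}$. This map is closed, and it is onto because $X=X_J$.

**Step 1: $\pi$ is injective on each orbit $O$ of $H$.** View $KO$ as an $A$-module through $\Phi$. Let $M_x$ be the span of $O\cap\pi^{-1}(x)$. Suppose $g:x\to x'$ lies in a compact open bisection $T$. For all compact open $V\ni x$,
$$1_T1_V=1_{TV}=1_{r(TV)}1_{TV}.\tag{5}$$
Shrinking $V$ shows that $1_T$ maps $M_x$ into $M_{x'}$ by a map depending only on $g$. Hence the block $M_x\to M_x$ of any $a\in A$ is the action of $a_{xx}$ in a representation of the commutative algebra $KG_x$. By (F3), $\dim M_x\le1$.

**Step 2: $\Phi$ has the form (4).** Let $g,T$ be as above, and let $\pi y=x$. By (5), the restriction $b(g,y)$ of $\Phi(1_T)$ to $s^{-1}(y)$ depends only on $(g,y)$, and it is supported on arrows ending over $x'$. It is nonzero because $1_{T^{-1}}1_T=1_{s(T)}$. By Step 1, these arrows all end at a single point, which we call $gy$.

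We have $b(g'g,y)=b(g',gy)b(g,y)$ and $b(x,y)=y$. So $b(g,y)$ is invertible. The units of $K$ and of $K[t^{\pm1}]$ are monomials. Hence
$$b(g,y)=w(g,y)\,q(g,y)$$
for a scalar $w(g,y)\ne0$ and an arrow $q(g,y):y\to gy$.

The source map takes the compact open support of $\Phi(1_T)$ bijectively, hence homeomorphically, onto $\pi^{-1}s(T)$. So $q$, $w$ and the action are continuous. Thus the action groupoid $\widetilde G=G\ltimes Y$ is étale, $q$ and $w$ are continuous homomorphisms, and (4) holds. The local homeomorphism $q:\widetilde G\to H$ is onto because $\Phi$ is. By Step 1, $\widetilde G_y=G_{\pi y}$.

**Step 3: if $\pi y\in U$, then $H_y$ is trivial. If $\pi y\notin U$, then $q$ is injective on $\widetilde G_y$.** Let $x=\pi y$. Define $\phi_y:KG_x\to KH_y$ by $g\mapsto b(g,y)$, so that $\Phi(a)_{yy}=\phi_y(a_{xx})$.

Suppose $H_y$ is nontrivial. The surjection $\widetilde G_y\to H_y\cong\mathbb Z$ is then an isomorphism, and so is $\phi_y$. Since $\phi_y(J_x)=0$, we get $x\notin U$. Moreover, $y$ is the only point over $x$. Otherwise some $\Phi(a)\in C_c(Y)$ vanishes at $y$ but not at another point $y'$ over $x$. The first property forces $a_{xx}=0$, contradicting the second.

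Now suppose $q$ is not injective on $\widetilde G_y$. Then $G_x=\langle u_x\rangle$, and the previous paragraph shows that $H_{y'}$ is trivial for all $y'$ over $x$. The function $w(u_x,\cdot)$ takes finitely many values on the compact set $\pi^{-1}(x)$. Choose a nonzero polynomial $f$ vanishing at these values, and $a\in A$ whose restriction to $s^{-1}(x)$ is $f(u_x)$. The compact set $\pi(s(\operatorname{supp}\Phi(a)))$ misses $x$. So $a1_W\in J$ for some $W\ni x$. Hence $f(u_x)\in J_x$ and $x\in U$.

**Step 4: (per) holds.** Let $x\in P$ have period $n$. The set of $y$ for which $q(\epsilon^n_{\pi y},y)$ is defined and is a unit is open. By Step 3 it contains $\pi^{-1}(x)$. Since $\pi$ is closed, it contains $\pi^{-1}W$ for a neighbourhood $W$ of $x$. Since $\pi$ is onto, $\sigma^n$ is the identity on $W$. Smaller periods do not occur near $x$, by continuity.

**Step 5: (cut) holds.** The domain of $\tau$ is a disjoint union of compact open sets, and $q$ is a surjective local homeomorphism. So the map $y\mapsto(\tau y,1,y)$ has a continuous lift to $\widetilde G$. By (F1), the lift extends to a continuous homomorphism $j:H\to\widetilde G$ with $qj=\mathrm{id}$.

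Put $\tilde\epsilon_y=(\epsilon_{\pi y},y)$ and
$$Q=\{y\in\pi^{-1}D:\ jq(\tilde\epsilon_y)\ne\tilde\epsilon_y\}.$$
Two continuous sections of a local homeomorphism agree on an open set. So $Q$ is closed in $\pi^{-1}D$, and $\pi Q$ is closed in $D$.

For $y\in Q$, the map $q$ identifies two distinct arrows with source $y$ and the same range. Step 3 therefore gives $\pi Q\subseteq U$.

For $y$ over $x\in P$, Step 3 shows that $jq(u_x,y)$ is a unit, whereas $(u_x,y)$ is not. The latter is a product of arrows $\tilde\epsilon$ over the cycle of $x$. So $\pi Q$ meets that cycle.

Finally, $P=\{x\in U:\sigma^{n(x)}x=x\}$ is closed in $U$ by (per). Hence $\pi Q\cap P$ is closed in $D$ and meets every cycle in $P$. ∎

### 4.4. Part 3

**Markov systems.** Let $x,y\in P\cap D_\alpha$, and let $x$ have period $n$. By the Markov property, for each $k\geq 1$ there is a point $z_k$ that shares its first $kn$ letters with $x$ and satisfies $\sigma^{kn}z_k=y$. Every cluster point of $(z_k)$ in the compact set $D_\alpha$ has the itinerary of $x$. So $z_k\to x$.

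Since $P$ is open, $z_k$ is periodic for large $k$, and so lies on the finite cycle of $y$. Hence $z_k=x$ eventually, and $y=\sigma^{kn}x=x$. Thus each $D_\alpha$ contains at most one point of $P$. This gives (per) and (cut).

**Systems satisfying (fin).** We first show that each $x\in P$ is isolated in $X$. Take $W$ from Lemma 3.1, and replace it by the union of its finitely many images under powers of $\sigma$. Then $W\subseteq D$ is compact open, and $\sigma|_W$ is a homeomorphism of finite order.

If $x$ is not isolated, then $W/\langle\sigma\rangle$ is an infinite Hausdorff space, so it has an infinite discrete subspace. Thus there are infinitely many cycles $O_i\subseteq W$, each with an open neighbourhood $V_i\subseteq W$ meeting no other $O_j$. Let $F$ be the closure of the union of their orbits. It is a closed invariant set. Since $W$ consists of periodic points, $F\cap V_i=O_i$. This contradicts (fin).

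So all points of $P$ are isolated, and (per) holds. Number the letters by positive integers. From each cycle in $P$, choose a point with the largest letter. A chosen point in $D_m$ belongs to a cycle contained in $D_1\cup\dots\cup D_m$. By (fin), each $D_m$ contains only finitely many chosen points. The chosen set is therefore closed in $D$, which gives (cut). ∎

## 5. Proof of Theorem B

**(1)⇒(2).** Labelled Leavitt path algebras are semiprimitive. Conversely, let $A/J$ be semiprimitive, and assume $X=X_J$. By §4.4, each $x\in P_J$ is isolated. So $K[t]/(f_x)\cong1_{\{x\}}(A/J)1_{\{x\}}$ is semiprimitive. Since $K$ is algebraically closed, (dlf) holds, and Theorem A applies.

**(2)⇒(3)** is immediate.

Every Steinberg algebra is obtained by extending scalars from the prime field. So **(3)⇒(1)** follows from the last assertion of the theorem, which we now prove.

Suppose (fin) fails. After restricting to a closed invariant set, we have infinitely many distinct open cycles $O_i$ inside a finite union $C$ of sets $D_\alpha$. Choose $x_i\in O_i$ and put $n_i=|O_i|$. Choose distinct primes $\ell_i\ne\operatorname{char}K$ with
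$$\ell_i>\max(n_1,\dots,n_i),\tag{6}$$
and a primitive $\ell_i$-th root of unity $\lambda_i$ for each $i$.

Let $J$ be generated by the elements $1_{\{u_{x_i}\}}-\lambda_i1_{\{x_i\}}$, and put $B=A/J$. By (1), $J_x=(u_x-\lambda_i)$ on the orbit of $x_i$, and $J_x=0$ off these orbits. By Corollary 2.2, $B$ is semiprimitive.

Let $e=1_{C\cup\sigma C}$. The corner $eBe$ contains the finitely many $t_\alpha$ with $D_\alpha\subseteq C$. If $\alpha_1,\dots,\alpha_{n_i}$ are the first letters of the itinerary of $x_i$, put $z_i=t_{\alpha_{n_i}}\cdots t_{\alpha_1}$.

**Claim.** *Among the primitive $\ell_i$-th roots of unity, exactly one is an eigenvalue of left multiplication by $z_i$ on $eBe$, namely $\lambda_i$.*

The image of $1_{\{x_i\}}$ is an eigenvector for $\lambda_i$. Conversely, suppose $\mu$ has order $\ell_i$, and $b\in A\setminus J$ satisfies $z_ib-\mu b\in J$. By Lemma 2.1(c), for some $x$ the finite set
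$$\Sigma=\{y:b_{yx}\notin J_{yx}\}$$
is nonempty.

The element $z_i$ is the indicator of a bisection whose associated partial map $\theta$ is a restriction of $\sigma^{n_i}$. The eigenvalue equation says that $\Sigma$ lies in the range of $\theta$, and that
$$\epsilon_y^{n_i}\,b_{yx}\equiv\mu\,b_{\theta y,x}\pmod{J_{\theta y,x}}\qquad(y\in\operatorname{dom}\theta).\tag{7}$$
Thus $\Sigma=\theta(\Sigma\cap\operatorname{dom}\theta)$. Since $\Sigma$ is finite, $\theta$ permutes it.

Take $y\in\Sigma$. It is periodic, say of period $n$. Write $\operatorname{lcm}(n,n_i)=mn=rn_i$, so that $1\le m\le n_i$ and $1\le r\le n$. Applying (7) $r$ times gives
$$(u_y^m-\mu^r)\,b_{yx}\in J_{yx}.$$
The ideal $J_y$ is prime, so $u_y^m-\mu^r\in J_y$. Hence $y\in O_j$ for some $j$, with $n=n_j$ and $\lambda_j^m=\mu^r$.

If $j\ne i$, both sides of this equation equal $1$. Then $\ell_j\le m\le n_i$ and $\ell_i\le r\le n_j$, and one of these contradicts (6). So $j=i$. Then $m=r=1$ and $\mu=\lambda_i$, proving the Claim.

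Now suppose $B$ is Morita equivalent to an algebra $B'=K\otimes_kB_0$ with local units, where $k\subseteq K$ is a finitely generated field. By (F4), $eBe\cong pM_n(B')p$. After adjoining finitely many scalars to $k$, we may assume that $p$ and the images of our finitely many $t_\alpha$ lie in $M_n(B_0)$.

Every $\gamma\in\operatorname{Aut}(K/k)$ then induces a $\gamma$-semilinear ring automorphism of $eBe$ fixing every $z_i$. So $\gamma(\lambda_i)$ is an eigenvalue of $z_i$, and the Claim gives $\gamma(\lambda_i)=\lambda_i$. Since $K$ is algebraically closed and $\lambda_i$ is separable over $k$, we get $\lambda_i\in k$ for all $i$. But a finitely generated field contains only finitely many roots of unity. This contradiction completes the proof. ∎

## 6. Examples and limits

**The lamplighter group.** The two-sided full shift on $\{0,1\}^{\mathbb Z}$ fails (fin). Indeed, the cycles of the periodic points $(0^n1)^\infty$ are open in the closure of their union, because the word $10^n1$ occurs only in the $n$-th one. When $\operatorname{char}K\ne2$, the algebra of this system is $K[(\mathbb Z/2)\wr\mathbb Z]$. So over such an algebraically closed field, this finitely generated group algebra has a semiprimitive quotient that is not Morita equivalent to any Steinberg algebra.

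**Higher rank.** Theorem C holds for all Kumjian–Pask algebras, but semiprimitive quotients leave the class already in rank two. The algebra $K[x^{\pm1},y^{\pm1}]$ of a one-vertex $2$-graph has the quotient domain $K[x^{\pm1},(1-x)^{-1}]$. A Steinberg algebra that is a commutative domain is the group algebra of a torsion-free abelian group. Its unit group modulo scalars then has rank equal to its transcendence degree. For this quotient the two numbers are $2$ and $1$.

**The diagonal hypothesis in Theorem A(2) cannot be dropped.** Let $\operatorname{char}K\ne2$, $X=\{0\}\cup\{\pm1/n:n\ge1\}$ and $\sigma x=-x$, with a single letter $\alpha$. The ideal $J=(t_\alpha^2-1)$ fails (per). After a change of basis, $A/J$ is the algebra of sequences in $M_2(K)$ that are eventually equal to a fixed diagonal matrix. This is $A(Y,\tau)$ for $Y=(\mathbb N\cup\{\infty\})\times\{0,1\}$ and $\tau(n,1)=(n,0)$, $n\in\mathbb N$. For individual ideals satisfying (dlf) but failing (per) or (cut), we do not claim a criterion for abstract isomorphism.
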